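\documentclass[12pt]{article}

\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*),topsep=0.5ex,itemsep=0.3ex}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{para}[thm]{}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
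\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ol}{\overline}
\let\phi\varphi

\title{\large\textbf{A short proof of the transport of Zariski density\\
in compatible collections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Frobenius-compatible collection $\{\rho_\ell\colon\Gamma\to G(\Q_\ell)\}_\ell$ with values in a connected reductive $\Q$-group $G$.
Huryn and Zhang showed that Zariski density of the image spreads from a suitable finite set of primes to a set of Dirichlet density $1$.
We give a short proof, uniform in $G$, which needs only one of their primes.
An average over a coset of the Weyl group $W$ replaces a case-by-case theorem of Larsen and Pink, and one application of Jordan's lemma to $W^n$ replaces the construction of linearly disjoint fields.
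\end{abstract}

\section{Introduction}

Our conventions are collected in \S\ref{subsec:notation}.

\subsection{Background}

\begin{para}
The $\ell$-adic cohomology of a smooth proper family gives, for each prime $\ell$, a representation of the fundamental group of the base.
The conjectures on pure motives predict that the Zariski closures of the images all come from one algebraic group over $\Q$.
What is known unconditionally is that the representations are \emph{compatible}: the characteristic polynomials of Frobenius elements are rational and do not depend on $\ell$.

To see how much follows from compatibility alone, take a profinite group $\Gamma$, a connected reductive group $G$ over $\Q$, and a compatible collection $\{\rho_\ell\colon\Gamma\to G(\Q_\ell)\}_{\ell\in\cL}$ (Definition \ref{defn:compatible}).
Write $M_\ell$ for the Zariski closure of $\rho_\ell(\Gamma)$.
By Serre's work, its rank and its group of components do not vary with $\ell$; see \cite{Ser81} and \cite[\S6]{LP}.
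Larsen and Pink \cite{LP} went further by comparing the maximal tori of the various $M_\ell$.
Building on their method, Huryn and Zhang studied the following question.
\end{para}

\begin{question}[{\cite[Question 1.1.3]{HZ}}]
\label{question}
Let $\cL$ have Dirichlet density $1$.
Does the equality $M_\ell=G_{\Q_\ell}$ at one prime force the same equality on a set of density $1$?
\end{question}

\noindent
As they point out, infinitely many exceptions must be allowed \cite[Counterexample 10.4]{LP}.

\subsection{Main result}

\begin{defn}
\label{defn:E}
Let $E|\Q$ be the finite Galois extension cut out by the action of $\Gal_\Q$ on the Dynkin diagram of $G$.
A prime $p$ is \emph{$G$-split} if the adjoint group $G^\ad$ is split over $\Q_p$.
Equivalently, $p$ splits completely in $E$ and $G_{\Q_p}$ is quasisplit.
Recall that the last condition fails for only finitely many $p$.
\end{defn}

\begin{mainthm}[Theorem \ref{thm:main} below]
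\label{thm:A}
Question \ref{question} has a positive answer whenever the given prime is $G$-split.
\end{mainthm}

\noindent
This contains the main theorem of Huryn and Zhang.

\begin{cor}[{\cite[Theorem 3.2.1]{HZ}}]
\label{cor:HZ}
Let $\cL$ have Dirichlet density $1$.
Suppose that every conjugacy class $C$ of $\Gal(E|\Q)$ is the Frobenius class of some $\ell_C\in\cL$, unramified in $E$, such that $G_{\Q_{\ell_C}}$ is quasisplit and equal to $M_{\ell_C}$.
Then $M_\ell=G_{\Q_\ell}$ on a set of Dirichlet density $1$.
\end{cor}

\begin{proof}
The prime $\ell_{\{1\}}$ is $G$-split.
\end{proof}

\begin{rmk}
\mbox{}
\begin{enumerate}
\item
The primes $\ell_C$ with $C\neq\{1\}$ are thus superfluous.
We do not settle Question \ref{question} for a prime that is not $G$-split.
The applications in \cite{HZ} to specializations and to Shimura varieties are deduced from Corollary \ref{cor:HZ}, and we do not revisit them.
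\item
The only earlier proof of Corollary \ref{cor:HZ} that we know is the one in \cite{HZ}.
Ours is simpler in three places.

First, one must recognize $G$ from the tori contained in a subgroup.
In \cite{HZ} this rests on \cite[Theorem 2.1]{LP}, which is proved by explicit computations and uses the \textsc{Atlas} of finite groups.
The problem of finding an abstract argument valid for all $G$ is raised in \cite[Remark 2.3.6]{HZ}.
Lemma \ref{lem:coset} is such an argument.
The resulting criterion applies to any closed subgroup, so we need not semisimplify the $\rho_\ell$.

Second, \cite{HZ} reaches density $1$ one class $C$ at a time, by building number fields adapted to $\ell_C$ and proving them linearly disjoint over $E$.
(This route goes back to \cite[\S8]{LP}; see \cite{Dai} for a recent use in type $\mathrm G_2$.)
We apply Jordan's lemma once, to a power of the Weyl group, and this handles all classes together.

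Third, we construct tori only in split $p$-adic groups.
There Lang's theorem suffices, and Steinberg's theorem on rational conjugacy classes is not needed.
\item
No result of \cite{HZ} or \cite{LP} is assumed.
We use Chebotarev's theorem, Lang's theorem, and textbook facts about algebraic groups and $p$-adic Lie groups.
\end{enumerate}
\end{rmk}

\subsection{Notation}
\label{subsec:notation}

Galois groups:
\begin{enumerate}
\item
$\Gal_K$ is the Galois group of an algebraic closure $\ol K$ over $K$.
An embedding $\ol\Q\to\ol{\Q_\ell}$ makes $\Gal_{\Q_\ell}$ a subgroup of $\Gal_\Q$.
A \emph{Frobenius element at $\ell$} is an element of $\Gal_\Q$ which, for some embedding, lies in $\Gal_{\Q_\ell}$ and lifts the Frobenius automorphism.
Whenever a Frobenius element is given, we use such an embedding.
\item
$\mu$ is the Haar probability measure on $\Gal_\Q$.
We use Chebotarev's theorem in this form: if $\Sigma\subseteq\Gal_\Q$ is open and closed, then the primes having a Frobenius element in $\Sigma$ have Dirichlet density at least $\mu(\Sigma)$.
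\end{enumerate}
Algebraic groups:
\begin{enumerate}[resume]
\item
Closed subgroups and tori of $G_K$ are understood to be defined over $K$, while characters and Weyl groups are taken over $\ol K$.
We write $M^\circ$ for the identity component of $M$ and $x_\sss$ for the semisimple part of $x$.
\item
An element of $G(\ol K)$ is \emph{strongly regular} if its centralizer is a maximal torus.
No root of that torus kills it, and no nontrivial element of the Weyl group fixes it.
Such elements form a dense open subset of $G$, and of each maximal torus \cite[\S2]{Ste65}.
If $x_\sss$ is strongly regular, then $x=x_\sss$, since $x$ centralizes $x_\sss$.
\end{enumerate}

\subsection{Outline of the paper}

The lemma on reflection groups is proved in \S\ref{subsec:jordan} and applied to maximal tori in \S\ref{subsec:types}.
In \S\ref{subsec:classes} and \S\ref{subsec:compatible} we extract from a compatible collection a family of Galois actions on a character lattice.
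Theorem \ref{thm:A} follows in \S\ref{subsec:proof}.

\subsection{Acknowledgements of earlier work}

The plan of prescribing tori at a few primes and reading off tori at the others is due to Larsen and Pink.
Lemma \ref{lem:prescribe} is a form of \cite[Proposition 7.3]{LP}, and Lemma \ref{lem:serre} is a special case of Serre's results.
The homomorphisms $\phi_t$ of \S\ref{subsec:classes}, and Step 1 of the final proof, come from \cite{HZ}.
Forcing a Galois group to contain a Weyl group by local conditions and Jordan's lemma is a familiar device \cite{PR,JKZ}.
In Lemma \ref{lem:coset}, the counting step is standard in the theory of exceptional covers \cite{FGS}, and averages of symmetric powers over a coset of a reflection group are classical \cite{Ste68,BLM}.
Our contribution is to combine these two ideas, and to use $W^n$ as in Steps 2 and 3.

\section{Group-theoretic preliminaries}

\subsection{Jordan's lemma for cosets of reflection groups}
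\label{subsec:jordan}

\begin{para}
Jordan's lemma says that a proper subgroup of a finite group misses some conjugacy class.
Its analogue for cosets is false.
For instance, let $W=\{\pm1\}^3\subseteq\GL_3(\R)$, let $W'=\{\pm1\}$, and let $u$ permute the coordinates cyclically.
Then $W'u$ meets both $W$-conjugacy classes in $Wu$.
The analogue does hold when $W'$ is generated by reflections.
\end{para}

\begin{lem}
\label{lem:coset}
Let $V$ be a finite-dimensional real vector space, let $W'\subseteq W$ be finite subgroups of $\GL(V)$ generated by reflections, and let $u\in\GL(V)$ normalize both.
If every element of $Wu$ is $W$-conjugate to an element of $W'u$, then $W'=W$.
\end{lem}

\begin{proof}
By hypothesis the map
\[
W\times W'u\to Wu,\qquad(w,x)\mapsto wxw^{-1},
\]
is surjective.
The fiber through $(w,x)$ contains the $\#W'$ pairs $(wh^{-1},hxh^{-1})$ with $h\in W'$.
The source is exactly $\#W'$ times as large as the target, so every fiber has exactly $\#W'$ elements.
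Hence a function invariant under $W$-conjugation has the same average on $Wu$ as on $W'u$.
Apply this to the character of a finite-dimensional representation $U$ of $\GL(V)$.
Averaging over a finite group projects onto its invariants, so
\begin{equation}
\label{eq:trace}
\operatorname{tr}(u\mid U^W)=\operatorname{tr}(u\mid U^{W'}).
\end{equation}

Let $N$ and $N'$ be the numbers of reflections in $W$ and $W'$.
Take for $U$ the space of homogeneous polynomials of degree $N'$ on $V$, twisted by $\det$.
The invariants of either group in $U$ are its alternating polynomials of degree $N'$, that is, those which change sign under each of its reflections.
An alternating polynomial vanishes on every reflecting hyperplane, so it is divisible by the product of their equations.
That product is itself alternating \cite[\S3.13]{Hum}.
Thus $U^{W'}$ is a line, and the right side of \eqref{eq:trace} is nonzero because $u$ is invertible.
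Therefore $U^W\neq0$, which forces $N\leq N'$.
So $W'$ contains every reflection of $W$.
\end{proof}

\subsection{Types of maximal tori}
\label{subsec:types}

\begin{para}
\label{para:setup}
For the rest of this section, $G$ is a connected semisimple group over $\Q$.
Fix a maximal torus $T$ of $G$, with character lattice $X$ and Weyl group $W\subseteq\GL(X)$.
Write $[n]\in W$ for the class of an element $n$ normalizing $T$.
The Galois action $\phi_T\colon\Gal_\Q\to\GL(X)$ normalizes $W$, and we put
\[
\Omega_\sigma\coloneqq W\phi_T(\sigma)\qquad(\sigma\in\Gal_\Q).
\]
This coset records the action of $\sigma$ on the Dynkin diagram, so $\Omega_\sigma=W$ if and only if $\sigma\in\Gal_E$.
\end{para}

\begin{para}
Let $K=\Q_\ell$, with an embedding $\ol\Q\to\ol K$, and let $S$ be a maximal torus of $G_K$.
Choose $a\in G(\ol K)$ with $S=aTa^{-1}$.
Conjugation by $a$ identifies the character lattice of $S$ with $X$, and the Galois action on it becomes a homomorphism $\psi_a\colon\Gal_K\to\GL(X)$.
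We call $\psi_a$ a \emph{type} of $S$.
As $a$ varies, the types of $S$ run through one $W$-conjugacy class of homomorphisms.

If $b\in G(\ol K)$ and $bSb^{-1}$ is also defined over $K$, then $b^{-1}\sigma(b)$ normalizes $S$ for each $\sigma\in\Gal_K$, and the definition gives
\begin{equation}
\label{eq:twist}
\psi_{ba}(\sigma)=[a^{-1}\,b^{-1}\sigma(b)\,a]\cdot\psi_a(\sigma).
\end{equation}
In particular, $G(K)$-conjugate tori have the same types.
Taking $S=T_K$ and $a=1$ shows that every type of every maximal torus sends $\sigma$ into $\Omega_\sigma$.
\end{para}

\begin{prop}
\label{prop:criterion}
Let $M$ be a closed subgroup of $G_K$, and let $\sigma\in\Gal_K$.
Suppose that each element of $\Omega_\sigma$ is the value at $\sigma$ of a type of some maximal torus of $G_K$ contained in $M$.
Then $M=G_K$.
\end{prop}

\begin{proof}
We may replace $M$ by $M^\circ$.
Fix one of the tori, $S=aTa^{-1}$, and put $u\coloneqq\psi_a(\sigma)$, so that $\Omega_\sigma=Wu$.
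Let
\[
W'\coloneqq\{[a^{-1}na]: n\in M(\ol K)\text{ normalizes }S\}\subseteq W.
\]
As $M$ and $S$ are defined over $K$, the element $u$ normalizes $W'$.
Moreover $W'$ is the Weyl group of the reductive quotient $M^{\mathrm{red}}$ of $M$, relative to the isomorphic image of $S$ \cite[11.20]{Bor}.
It is therefore generated by reflections of $X\otimes\R$.

Every maximal torus of $M$ has the form $bSb^{-1}$ with $b\in M(\ol K)$.
By \eqref{eq:twist}, one of its types sends $\sigma$ into $W'u$, and its other types are $W$-conjugate to this one.
So Lemma \ref{lem:coset} applies and gives $W'=W$.
The dimension of a connected reductive group is its rank plus twice the number of reflections in its Weyl group.
Hence $\dim M^{\mathrm{red}}=\dim G$, and $M=G_K$.
\end{proof}

\noindent
In the other direction we need only the following standard fact.

\begin{lem}
\label{lem:lang}
Let $\sigma$ be a Frobenius element at a $G$-split prime $p$, and let $w\in W$.
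Then some maximal torus of $G_{\Q_p}$ has a type sending $\sigma$ to $w$.
\end{lem}

\begin{proof}
Identify $G_{\Q_p}$ with the base change of a Chevalley group $\cG$ over $\Z$.
Let $S=aTa^{-1}$ be its standard split torus, so that $\psi_a$ is trivial.
The $\Z$-points of the normalizer of this torus form a finite group surjecting onto the Weyl group.
Choose among them $n$ with $[a^{-1}na]=w$.

Let $L|\Q_p$ be the unramified extension whose degree is the order of $n$.
Then $\sigma\mapsto n$ defines a cocycle $\Gal(L|\Q_p)\to\cG(\mathcal O_L)$, hence a $\cG$-torsor over $\Z_p$.
A torsor under a smooth connected group over a finite field has a rational point \cite{Lan}, so by Hensel's lemma our torsor is trivial.
Thus $n=b^{-1}\sigma(b)$ for some $b\in G(L)$.
The torus $bSb^{-1}$ is defined over $L$ and stable under $\sigma$, so it is defined over $\Q_p$.
By \eqref{eq:twist}, $\psi_{ba}(\sigma)=w$.
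\end{proof}

\subsection{The Galois action attached to a conjugacy class}
\label{subsec:classes}

\begin{para}
Let $t\in T(\ol\Q)$ be a strongly regular element whose conjugacy class in $G(\ol\Q)$ is stable under $\Gal_\Q$.
Elements of $T$ that are conjugate in $G$ are conjugate under $W$.
So for each $\sigma\in\Gal_\Q$ there is a unique $w\in W$ with $\sigma(t)=w^{-1}(t)$.
Equivalently, there is a unique element $\phi_t(\sigma)\in\Omega_\sigma$, namely $w\phi_T(\sigma)$, such that
\begin{equation}
\label{eq:phi-t}
(\phi_t(\sigma)\chi)(t)=\sigma(\chi(t))\qquad\text{for all }\chi\in X.
\end{equation}
Uniqueness shows that $\phi_t\colon\Gal_\Q\to\GL(X)$ is a homomorphism, and that $\phi_{v(t)}=v\phi_tv^{-1}$ for $v\in W$.
The kernel of $\phi_t$ is open, since it contains every $\sigma\in\ker\phi_T$ that fixes $t$.
\end{para}

\begin{lem}
\label{lem:local}
Fix any embedding $\ol\Q\to\ol{\Q_\ell}$.
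If $s\in G(\Q_\ell)$ is conjugate to $t$ in $G(\ol{\Q_\ell})$, then the restriction of $\phi_t$ to $\Gal_{\Q_\ell}$ is a type of the centralizer of $s$.
\end{lem}

\begin{proof}
Write $s=ata^{-1}$, so that the centralizer is $S=aTa^{-1}$.
Each $\sigma\in\Gal_{\Q_\ell}$ fixes $s$, so $({}^\sigma\lambda)(s)=\sigma(\lambda(s))$ for every character $\lambda$ of $S$.
Transported to $X$, this says that $\psi_a(\sigma)\in\Omega_\sigma$ satisfies \eqref{eq:phi-t}.
Hence $\psi_a(\sigma)=\phi_t(\sigma)$.
\end{proof}

\section{Theorem \texorpdfstring{\ref{thm:A}}{A}}

\subsection{Compatible collections and their tori}
\label{subsec:compatible}

We work with the same notion of compatibility as \cite[Definition 3.1.1]{HZ}, which extends \cite[Definition 6.5]{LP}.

\begin{defn}
\label{defn:compatible}
Let $G$ be a connected reductive group over $\Q$, let $\Gamma$ be a profinite group with a dense subset $\cF$, and let $\cL$ be a set of primes.
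Continuous homomorphisms $\rho_\ell\colon\Gamma\to G(\Q_\ell)$, for $\ell\in\cL$, form a \emph{compatible collection} if one can attach to each $f\in\cF$ a finite set $\cS_f\subseteq\cL$ and an element $g_f\in G(\ol\Q)$ so that:
\begin{enumerate}
\item
the conjugacy class of $g_f$ is stable under $\Gal_\Q$, and for $\ell\in\cL\smallsetminus\cS_f$ the element $\rho_\ell(f)_\sss$ is conjugate to $g_f$ in $G(\ol{\Q_\ell})$, for one and hence every embedding $\ol\Q\to\ol{\Q_\ell}$;
\item
for each finite $P\subseteq\cL$, the set $\cF^P\coloneqq\{f\in\cF:\cS_f\cap P=\varnothing\}$ is dense in $\Gamma$.
\end{enumerate}
\end{defn}

\noindent
Fix such a collection, and recall that $M_\ell$ is the Zariski closure of $\rho_\ell(\Gamma)$.

\begin{lem}[Serre]
\label{lem:serre}
Suppose $M_p=G_{\Q_p}$ for some $p\in\cL$.
Then every $M_\ell$ is connected and has the same rank as $G$.
In particular, $M_\ell$ contains the center of $G_{\Q_\ell}$, and it contains the centralizer of every strongly regular element of $G$ that lies in $M_\ell$.
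\end{lem}

\begin{proof}
The subgroup $\Gamma'\coloneqq\rho_\ell^{-1}(M_\ell^\circ(\Q_\ell))$ is open and normal, say of index $m$.
For each coset $C$ of $\Gamma'$, put $\cF_C\coloneqq C\cap\cF^{\{p,\ell\}}$.
This set is dense in $C$, and $G$ is connected, so $\rho_p(\cF_C)$ is Zariski-dense in $G_{\Q_p}$.

Let $q\colon G\to G/\!\!/G$ be the quotient by conjugation.
Its target has dimension $\operatorname{rank}G$, and $q(x)=q(x_\sss)$.
For $f\in\cF_{\Gamma'}$, both $q(\rho_p(f))$ and $q(\rho_\ell(f))$ equal the rational point $q(g_f)$.
These rational points are Zariski-dense over $\Q_p$, hence also over $\Q_\ell$.
They all lie in $q(S)$, where $S$ is a maximal torus of $M_\ell^\circ$.
So $\dim S=\operatorname{rank}G$.
It follows that $M_\ell^\circ$ contains the centralizer of each of its strongly regular elements: such an element lies in a maximal torus of $M_\ell^\circ$, which must be its centralizer in $G$.

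Now let $C$ be any coset, and choose $f\in\cF_C$ with $\rho_p(f)^m$ strongly regular.
By compatibility $\rho_\ell(f)^m$ is strongly regular too.
It lies in $M_\ell^\circ$ and commutes with $\rho_\ell(f)$, so $\rho_\ell(f)$ lies in $M_\ell^\circ$.
Thus $C=\Gamma'$, and $M_\ell$ is connected.
\end{proof}

\begin{para}
\label{para:Theta}
For the next two lemmas, assume that $G$ is semisimple and that the set
\[
\cP\coloneqq\{p\in\cL: p\text{ is $G$-split and }M_p=G_{\Q_p}\}
\]
is nonempty.
Keep the notation of \eqref{para:setup}, and put
\[
\Theta\coloneqq\{\phi_t: t\in T(\ol\Q)\text{ is strongly regular and conjugate to }g_f\text{ for some }f\in\cF\}.
\]
This set of homomorphisms is stable under $W$-conjugation.
The first lemma lets us prescribe members of $\Theta$ at primes of $\cP$.
The second uses them to detect $M_\ell=G_{\Q_\ell}$ at other primes.
\end{para}

\begin{lem}
\label{lem:prescribe}
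Let $P\subseteq\cP$ be finite and nonempty.
For each $p\in P$, let $\sigma_p$ be a Frobenius element at $p$, and let $w_p\in W$.
Then there is $\phi\in\Theta$ such that $\phi(\sigma_p)$ is $W$-conjugate to $w_p$ for all $p\in P$.
\end{lem}

\begin{proof}
We first recall why $\rho_p(\Gamma)$ is open in $G(\Q_p)$ (cf.\ \cite{Ser67}).
It is a compact $p$-adic Lie group, and by Zariski density its Lie algebra $\fh$ is an ideal of $\fg\coloneqq\Lie G_{\Q_p}$.
Since $\fh$ acts trivially on $\fg/\fh$, the group $\rho_p(\Gamma)$ acts on $\fg/\fh$ through a finite quotient.
Its Zariski closure is connected and so acts trivially.
Hence $\fh\supseteq[\fg,\fg]=\fg$.

Choose an open subgroup $\Gamma'\subseteq\Gamma$ such that $\rho_p(\Gamma')$ is pro-$p$ for each $p\in P$.
These groups have pairwise coprime orders, so $\Gamma'$ surjects onto their product.
Thus the image of $\Gamma$ in $\prod_{p\in P}G(\Q_p)$ is a neighborhood of $1$.

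By Lemma \ref{lem:lang}, there is a maximal torus $S_p$ of $G_{\Q_p}$ with a type sending $\sigma_p$ to $w_p$.
Let $U_p$ be the set of $G(\Q_p)$-conjugates of strongly regular elements $s\in S_p(\Q_p)$.
For such $s$, the operator $\Ad(s)-1$ is invertible on $\fg/\Lie S_p$, so the conjugation map $G\times S_p\to G$ is a submersion at each point $(g,s)$.
Hence $U_p$ is open.
Its closure contains $1$, because a proper closed subvariety of $S_p$ contains no neighborhood of $1$ in $S_p(\Q_p)$.

The preimage of $\prod_pU_p$ in $\Gamma$ is therefore open and nonempty, so it contains some $f\in\cF^P$.
Then $g_f$ is conjugate to a strongly regular $t\in T(\ol\Q)$.
The centralizer of $\rho_p(f)$ is $G(\Q_p)$-conjugate to $S_p$, so by Lemma \ref{lem:local} the restriction of $\phi_t$ to $\Gal_{\Q_p}$ is a type of $S_p$.
Take $\phi=\phi_t$.
\end{proof}

\begin{lem}
\label{lem:detect}
Given $\phi_1,\dots,\phi_n\in\Theta$, consider the open and closed set
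\[
\Sigma(\phi_1,\dots,\phi_n)\coloneqq
\bigl\{\sigma\in\Gal_\Q:\{\phi_1(\sigma),\dots,\phi_n(\sigma)\}=\Omega_\sigma\bigr\}.
\]
Then $M_\ell=G_{\Q_\ell}$ for all but finitely many $\ell\in\cL$ having a Frobenius element in this set.
\end{lem}

\begin{proof}
Say $\phi_i$ arises from $f_i\in\cF$, and exclude the primes in $\bigcup_i\cS_{f_i}$.
Let $\sigma$ be a Frobenius element at $\ell$ lying in the set.
Each $\rho_\ell(f_i)$ is strongly regular.
Its centralizer is contained in $M_\ell$ by Lemma \ref{lem:serre}, and has a type sending $\sigma$ to $\phi_i(\sigma)$ by Lemma \ref{lem:local}.
Now apply Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Statement and proof}
\label{subsec:proof}

\begin{thm}
\label{thm:main}
Let $G$ be a connected reductive group over $\Q$, and let $\{\rho_\ell\colon\Gamma\to G(\Q_\ell)\}_{\ell\in\cL}$ be a compatible collection indexed by a set of Dirichlet density $1$.
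Suppose there is a prime $p\in\cL$ such that $G^\ad_{\Q_p}$ is split and $\rho_p(\Gamma)$ is Zariski-dense in $G_{\Q_p}$.
Then the primes $\ell\in\cL$ for which $\rho_\ell(\Gamma)$ is Zariski-dense in $G_{\Q_\ell}$ have Dirichlet density $1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:serre}, $M_\ell$ contains the center, so it equals $G_{\Q_\ell}$ as soon as it surjects onto $G^\ad_{\Q_\ell}$.
The projections of the $\rho_\ell$ to $G^\ad$ are again compatible.
We may therefore assume $G=G^\ad$, which puts us in the setting of \eqref{para:Theta}.
There are three steps.

\medskip\noindent
\emph{Step 1: the set $\cP$ is infinite.}
Let $\sigma$ be a Frobenius element at $p$.
It lies in $\Gal_E$, so $\Omega_\sigma=W$.
By Lemma \ref{lem:prescribe} and the stability of $\Theta$ under conjugation, for each $w\in W$ some member of $\Theta$ sends $\sigma$ to $w$.
Let $\Sigma$ be the set attached to these $\#W$ homomorphisms in Lemma \ref{lem:detect}.
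Then $\Sigma\cap\Gal_E$ is open and closed, and it contains $\sigma$.
So the primes $\ell\in\cL$ having a Frobenius element in $\Sigma\cap\Gal_E$ have positive density.
With finitely many exceptions, such a prime splits completely in $E$, the group $G_{\Q_\ell}$ is quasisplit, and $M_\ell=G_{\Q_\ell}$ by Lemma \ref{lem:detect}.
These primes lie in $\cP$.

\medskip\noindent
\emph{Step 2: for each $n\geq1$ there are $\phi_1,\dots,\phi_n\in\Theta$ such that $(\phi_1,\dots,\phi_n)\colon\Gal_E\to W^n$ is surjective.}
Using Step 1, assign distinct primes $p_\bw\in\cP$ to the tuples $\bw=(w_1,\dots,w_n)\in W^n$.
Fix a Frobenius element $\sigma_\bw\in\Gal_E$ at each $p_\bw$.
For each $i$, Lemma \ref{lem:prescribe} gives $\phi_i\in\Theta$ such that $\phi_i(\sigma_\bw)$ is conjugate to $w_i$ for all $\bw$.
The image of $\sigma_\bw$ in $W^n$ is then conjugate to $\bw$.
So the image of $\Gal_E$ meets every conjugacy class of $W^n$, and by Jordan's lemma it is all of $W^n$.

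\medskip\noindent
\emph{Step 3: counting.}
Take $\phi_1,\dots,\phi_n$ as in Step 2.
As $\sigma$ runs through any coset $\Gal_E\tau$ in $\Gal_\Q$, we have $\Omega_\sigma=\Omega_\tau$, and the tuple $(\phi_1(\sigma),\dots,\phi_n(\sigma))$ is uniformly distributed in $\Omega_\tau\times\dots\times\Omega_\tau$.
The proportion of tuples omitting a given element of $\Omega_\tau$ is $(1-1/\#W)^n$.
Hence
\[
\mu\bigl(\Sigma(\phi_1,\dots,\phi_n)\bigr)\geq1-\#W\cdot\Bigl(1-\frac1{\#W}\Bigr)^n.
\]
By Lemma \ref{lem:detect} and Chebotarev's theorem, the lower Dirichlet density of $\{\ell\in\cL:M_\ell=G_{\Q_\ell}\}$ is at least this number.
Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
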